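\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\T}{{\mathcal T}}
\newcommand{\calL}{{\mathcal L}}
\newcommand{\calO}{{\mathcal O}}
\newcommand{\SL}{\widetilde{\mathrm{SL}}_2}
\newcommand{\oS}{\overline{S}}
\newcommand{\oW}{\overline{W}}
\newcommand{\vol}{\operatorname{vol}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{rems}{Remarks}

\begin{document}

\title[Homology of moduli spaces of generalised spin structures]{The homology
of moduli spaces of\\generalised spin structures on orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The moduli space of $r$-spin structures on a hyperbolic $2$-orbifold $\Sigma$
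of genus $g\geq 1$ is a branched covering of the moduli space of~$\Sigma$.
For $r$ odd, with smallest prime factor~$p$, we show that this covering is a
rational homology isomorphism in degrees below $(1-1/p)(g-1)$. Cone points
can only enlarge the range, and for $p\geq 5$ its slope exceeds that of Harer
stability. Our bound is optimal for surfaces with $p=3$, and for certain
orbifolds with any odd $r\geq 3$ and any $g\geq 2$. For $r$ even there is a
similar comparison with ordinary spin structures. The results apply to the
moduli spaces of taut contact circles on left-quotients of~$\SL$.
\end{abstract}

\maketitle

\section{Introduction}
An $r$-spin structure on a $2$-dimensional orbifold $\Sigma$, or $r$th root of
its unit tangent bundle $ST\Sigma$, is an $r$-fold covering $M\to ST\Sigma$
that unwraps each fibre $r$ times. For $\Sigma$ hyperbolic, the pairs
consisting of a hyperbolic metric and such a root have a moduli space which
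is a finite branched covering of the moduli space $\M(\Sigma)$ of metrics.
Geiges and Gonzalo~\cite{gego12} identified it with the moduli space $\M(M)$
of taut contact circles on the $3$-manifold~$M$, and their main theorem
enumerates its connected components. The components were also determined by
Natanzon and Pratoussevitch~\cite{napr10}, for whom the same space
parametrises Gorenstein quasi-homogeneous surface singularities. In genus
$g\geq 2$ the answer may be phrased thus: the group $H_0(\M(M))$ depends only
on the parity of~$r$. We ask up to which degree this remains true for the
higher homology groups.

In the absence of cone points, an answer is provided by homological stability.
Randal-Williams \cite[Theorem~1.1]{rand12} shows that each component of the
moduli space of $r$-spin surfaces has the same $\Z[1/r]$-homology (in the
orbifold sense) as Riemann's moduli space in degrees $d$ with $5d\leq 2g-7$.
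The underlying stability theorem~\cite{rand14} is stated with this range for
$r=2$, and with $6d\leq 2g-8$ for general~$r$. For $r=2$, where stability goes
back to Harer~\cite{hare90}, Sierra~\cite{sier22} has reached the slope $2/3$
away from the prime~$2$. No comparison of stable homology groups can give a
larger slope, since $2/3$ is optimal for the ordinary mapping class groups,
see~\cite{wahl13}.

Here we compare the two moduli spaces directly, without computing the homology
of either. For odd $r>1$ we prove that $\M(M)\to\M(\Sigma)$ is an isomorphism
on rational homology (and on orbifold homology over $\Z[1/r]$) in degrees
\[ d<\Bigl(1-\frac1p\Bigr)(g-1),\]
where $p$ is the smallest prime factor of~$r$. Thus the slope is always at
least $2/3$, and for $p\geq 5$ the statement reaches into the unstable
homology. Arbitrary cone points are allowed. The full result gives a larger
range, which takes their multiplicities into account, and we exhibit two
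infinite families where this range is exactly right. For even $r>2$ the same
holds with $\M(\Sigma)$ replaced by the moduli space of ordinary spin
structures, and with $p$ the smallest prime factor of~$r/2$.

The idea is to split the permutation module on the set of roots into
characters, and to show that each new boundary circle created by cutting the
surface tends to delay the homology of such a character by one degree. To
make this into an induction we admit tensor products of Prym representations
as coefficients. These play a comparable role in Putman's work~\cite{putm22}
on level structures, see also~\cite{zhon24}. For vanishing theorems of a
related kind for braid groups see~\cite{ma26}.

Section~\ref{section:roots} fixes notation and defines our range. In
Section~\ref{section:characters} we introduce the coefficient modules, and in
Section~\ref{section:curves} the simplicial complexes, that enter the vanishing
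theorem for surfaces with boundary (Proposition~\ref{prop:vanish} in
Section~\ref{section:vanish}). This is carried over to orbifolds in
Section~\ref{section:action} (Theorem~\ref{thm:groups}). The classes that show
optimality are constructed in Section~\ref{section:sharp}. The main result
(Theorem~\ref{thm:moduli}) is in Section~\ref{section:moduli}.

\section{Roots of the unit tangent bundle}
\label{section:roots}
Let $\Sigma$ be a closed, oriented orbifold of hyperbolic type, of genus
$g\geq 1$ and with cone points of multiplicities $\alpha_1,\ldots,\alpha_n$.
Write $|\Sigma|$ for the underlying surface, and $\Gamma$ for the group of
isotopy classes of orientation preserving diffeomorphisms of~$\Sigma$. These
may permute cone points of equal multiplicity. With $h$ the class of a
positively oriented regular fibre, the $r$th roots of $ST\Sigma$ form the
$\Gamma$-set
\[ R_r=\{\delta\in H^1(ST\Sigma;\Z_r):\delta(h)=1\}.\]
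By \cite[Section~4]{gego12}, this set is non-empty precisely when $r$ is prime
to all $\alpha_j$ and divides
$\alpha_1\cdots\alpha_n\cdot\chi^{\mathrm{orb}}(\Sigma)$, and then
$H^1(|\Sigma|;\Z_r)$ acts on it freely and transitively. We fix such an $r>1$,
and we choose integers $q_j$ with
\begin{equation}
\label{eqn:q}
q_j\equiv 1-\alpha_j^{-1}\pmod r.
\end{equation}
The divisibility condition then reads $2g-2+\sum_jq_j\equiv 0$ mod~$r$.

\begin{defn}
Write $\{x\}=x-\lfloor x\rfloor$. For a prime power $m>1$ dividing $r$ set
\[ D_m=\max_{u\in\Z}\Bigl((g-1)\Bigl\{\frac{2u}{m}\Bigr\}
+\sum_{j=1}^n\Bigl\{\frac{uq_j}{m}\Bigr\}\Bigr).\]
For a divisor $s\neq r$ of $r$, let $D(r,s)$ be the minimum of the $D_m$ over
the prime powers $m$ that divide $r$ but not~$s$.
\end{defn}

By the divisibility condition these numbers are integers.

\begin{lem}
\label{lem:D}
We have $D_m\geq(1-1/m)(g-1)$ for $m$ odd and $D_m\geq(1-2/m)(g-1)$ for $m$
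even, with equality if $n=0$. For $m>2$ we also have $D_m\geq(g-1+n_m)/2$,
where $n_m$ is the number of $j$ with $\alpha_j\not\equiv 1$ {\rm mod}~$m$.
\end{lem}

\begin{proof}
The term $\{2u/m\}$ is maximal for $u=(m-1)/2$ and $u=-1$, respectively. For
the last statement take the average of the values at $u=1$ and $u=-1$.
\end{proof}

\section{Characters defined by vector fields}
\label{section:characters}
Let $\K$ be a field containing a primitive $r$th root of unity, and
$\mu_r\subset\K^*$ the group of $r$th roots of unity. In this and the next two
sections, $S$ is a compact, connected, oriented surface of genus $g$ with
boundary circles $\partial_0,\ldots,\partial_b$, where $b\geq 0$. Its mapping
class group $\Gamma(S)$ is formed with the diffeomorphisms that are the
identity near~$\partial S$. We fix a homomorphism
$\psi\colon H_1(S)\to\mu_r$ and write $\Gamma(S,\psi)$ for its stabiliser. A
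character and the corresponding $1$-dimensional module are denoted by the same
letter.

Let $L$ be the local system of $\K$-lines with holonomy~$\psi$. Each
$f\in\Gamma(S,\psi)$ has a unique lift to $L$ that is the identity
over~$\partial_0$. Over $\partial_i$ this lift is multiplication by a scalar
$\tau_i(f)\in\mu_r$. This defines characters $\tau_0=1,\tau_1,\ldots,\tau_b$.
Parallel transport along a path $\gamma$ from $\partial_0$ to $\partial_i$
shows that $\tau_i(f)=\psi(f\gamma-\gamma)$. Hence, for any relative cycle $z$
in $(S,\partial S)$,
\begin{equation}
\label{eqn:tau}
\psi(fz-z)=\prod_i\tau_i(f)^{n_i},\quad\text{where}\quad
\partial[z]=\sum_in_i[\partial_i]\in H_0(\partial S).
\end{equation}

Let $\xi$ be a nowhere zero vector field on~$S$. Its \emph{index} $q_i$ at
$\partial_i$ is the total index of an extension of $\xi$ over a disc glued
to~$\partial_i$. We write $q=(q_1,\ldots,q_b)$ and $|q|=q_1+\cdots+q_b$, so
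that
\begin{equation}
\label{eqn:PH}
q_0+|q|=2-2g
\end{equation}
by the Poincar\'e--Hopf theorem. For $f\in\Gamma(S)$, the angle from $\xi$ to
$f_*\xi$ is a map $(S,\partial S)\to(S^1,1)$. Let $k_\xi(f)\in H_1(S)$ be the
Poincar\'e dual class, represented by a regular level set. We orient level
sets by the rule that makes those of $\arg\colon\C^*\to S^1$ point towards the
origin. This is the winding number cocycle of Trapp~\cite{trap92}. It satisfies
$k_\xi(ff')=k_\xi(f)+f_*k_\xi(f')$, so $\psi\circ k_\xi$ is a character
of~$\Gamma(S,\psi)$.

\begin{lem}
\label{lem:eps}
Every $q\in\Z^b$ occurs for some~$\xi$. The character
$\varepsilon_q:=\psi\circ k_\xi$ depends only on~$q$, and
$\varepsilon_{q'}=\varepsilon_q\prod_{i\geq 1}\tau_i^{q_i'-q_i}$.
\end{lem}

\begin{proof}
Up to scaling, any other vector field $\xi'$ arises by rotating $\xi$ through
an angle function $S\to S^1$, whose degrees on
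$\partial_1,\ldots,\partial_b$ may be prescribed freely. A regular level set
$z$ of that function satisfies $\partial[z]=\sum_i(q_i'-q_i)[\partial_i]$ and
$k_{\xi'}(f)=k_\xi(f)+[fz-z]$. Now apply~(\ref{eqn:tau}).
\end{proof}

\begin{defn}
A finite-dimensional $\K\Gamma(S,\psi)$-module is of \emph{type} $j\in\Z$ if
each of its composition factors occurs in
\[ P_j(S)=H_1(S;L^j)\oplus\tau_0^j\oplus\cdots\oplus\tau_b^j.\]
A \emph{standard module} with indices $q$ and types $j_1,\ldots,j_l$, where
$l\geq 0$, is a tensor product
$W=\varepsilon_q\otimes N_1\otimes\cdots\otimes N_l$ with $N_\nu$ of
type~$j_\nu$.
\end{defn}

We need to know how standard modules restrict to subsurfaces. Let
$S'\subset S$ be a connected subsurface of genus $g-t$ that contains
$\partial_0$, and from which $S$ is obtained by attaching surfaces along some
of the other boundary circles. Primes will indicate the objects belonging to
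$S'$, with $\partial_0'=\partial_0$ and $\psi'=\psi|_{S'}$. Let
$\iota\colon\Gamma(S')\to\Gamma(S)$ be the extension by the identity, and set
$G'=\iota^{-1}(\Gamma(S,\psi))$.

\begin{lem}
\label{lem:restrict}
Let $W$ be a standard module for $S$ with indices~$q$. Suppose that
$H_d(\Gamma(S',\psi');W')=0$ for all standard modules $W'$ with the same types
as $W$ and with $|q'|=|q|+2t$. Then $H_d(G';W)=0$.
\end{lem}

\begin{proof}
Clearly $G'\subset\Gamma(S',\psi')$. A cycle $z$ in the interior of $S$ meets
$S'$ in a relative cycle $z'$ without end points on~$\partial_0$, and
$\iota(f)z-z=fz'-z'$. By~(\ref{eqn:tau}), therefore, $G'$ is the common kernel
of a finite group $\Lambda$ of characters of $\Gamma(S',\psi')$, each of the
form $\prod_{i\geq1}(\tau_i')^{n_i}$ with $\sum_{i\geq 1}n_i=0$. The regular
representation of $\Gamma(S',\psi')/G'$ is the sum of the characters
in~$\Lambda$. By Lemma~\ref{lem:eps}, tensoring with these does not
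change~$|q'|$. So Shapiro's lemma gives
\[ H_d(G';W')=\bigoplus_{\chi\in\Lambda}
H_d(\Gamma(S',\psi');W'\otimes\chi)=0\]
for all $W'$ as in the statement. It remains to find a $G'$-invariant
filtration of $W$ whose quotients are direct summands of such modules~$W'$.

Restricting the vector field to $S'$ shows that
$\varepsilon_q\circ\iota=\varepsilon_{q'}$ on~$G'$, where $|q'|=|q|+2t$
by~(\ref{eqn:PH}). On a connected surface $A$ attached to $S'$, the map
$\iota(f)$ is the identity. Its lift to $L|_A$ is thus the scalar
$\tau_i'(f)$, for any $\partial_i'\subset A$. It follows that each character
$\tau_i$ of $S$ restricts to one of those of~$S'$, and by excision that
$H_1(S,S';L^j)$ is a sum of characters~$(\tau_i')^j$. By the exact sequence of
the pair $(S,S')$, all $G'$-composition factors of $P_j(S)$ occur in
$P_j(S')$. Since $G'$ is normal in $\Gamma(S',\psi')$, Clifford's theorem
shows that each of them is a direct summand of the restriction of a simple
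$\Gamma(S',\psi')$-module of type~$j$. So $G'$-composition series of the
$N_\nu$ yield the desired filtration.
\end{proof}

\section{Curves and arcs}
\label{section:curves}
A system of disjoint curves, or of arcs with disjoint interiors, is
\emph{non-separating} if its complement is connected. We use two theorems of
Harer \cite[Theorems 1.1 and~1.4]{hare85} about a compact, connected, oriented
surface of genus~$g$; for the second see also \cite[Theorem~4.8]{wahl13}.
\begin{itemize}
\item The simplicial complex of isotopy classes of non-separating systems of
simple closed curves is $(g-2)$-connected.
\item Let $\Delta_0,\Delta_1$ be disjoint, non-empty, finite subsets of the
boundary, whose union meets $\beta$ boundary circles. The complex of isotopy
classes of non-separating systems of arcs from $\Delta_0$ to $\Delta_1$ is
$(2g+\beta-3)$-connected.
\end{itemize}

For $b=0$, let $X$ be the first of these complexes for~$S$, and set $e=g-1$.
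For $b\geq 2$, let $X$ be the second, with $\Delta_0$ a point on $\partial_1$
and $\Delta_1$ a point on~$\partial_2$, and set $e=2g$. In either case $X$ is
$(e-1)$-connected.

Write $S_\sigma$ for the surface cut open along a $k$-simplex~$\sigma$, and
$g-t$ for its genus. In the case of curves we have $t=k+1$. In the case of
arcs we have $t\leq k$, because the first arc joins two different boundary
circles. The link of $\sigma$ is the complex of the same kind for~$S_\sigma$,
where $\Delta_0,\Delta_1$ now consist of all copies of the two end points.
Each cut along an arc lowers $2g+\beta$ by one, as the Euler characteristic
shows. So in both cases the link is $(e-k-2)$-connected.

We regard $S_\sigma$ as the complement in $S$ of a regular neighbourhood of
the curves, or of the union of the arcs with $\partial_1$ and~$\partial_2$.
The homomorphism $\iota\colon\Gamma(S_\sigma)\to\Gamma(S)$ has central kernel.
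Its image is the normal subgroup of the stabiliser of $\sigma$ that fixes each
curve or arc with its orientation, see \cite[Section~3.6]{fama12} and
\cite[Section~2]{wahl13}.

\begin{lem}
\label{lem:Y}
Let $p$ be a prime and $0\neq\varphi\in H^1(S;\Z_p)$. Let $Y\subset X$ be the
subcomplex of simplices $\sigma$ with $\varphi|_{S_\sigma}\neq 0$. Then
$\widetilde H_i(Y)=0$ for $i\leq e-2$.
\end{lem}

\begin{proof}
The kernel of $H^1(S;\Z_p)\to H^1(S_\sigma;\Z_p)$ is spanned by the classes
dual to the members of~$\sigma$. These are linearly independent, since
$S_\sigma$ is connected. Hence a simplex not in $Y$ has a unique minimal face
not in~$Y$, made up of the members that appear in the expression
for~$\varphi$. The chain complex of $(X,Y)$ therefore splits as a direct sum
over such minimal simplices~$\rho$. The summand of $\rho$ is the augmented
chain complex of its link, shifted up by $\dim\rho+1$. This gives
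$H_i(X,Y)=0$ for $i\leq e-1$, and the lemma follows from the exact sequence of
the pair.
\end{proof}

\section{A vanishing theorem}
\label{section:vanish}
Fix a power $m>1$ of a prime $p$, with $m$ dividing~$r$, and an integer~$u$.
For $x\in\Z$ set $a(x)=\{ux/m\}$, and write $\lambda=a(2)$. Then
\[ a(x+y)\leq a(x)+a(y),\qquad a(x)+a(-x)\leq 1,\qquad
a(x)=0\ \text{ if }m|x.\]
The \emph{cost} of a standard module with types $j_1,\ldots,j_l$ is
$c=\sum_\nu a(-j_\nu)$.

We shall use two consequences of the Hochschild--Serre spectral sequence. Let
$W$ be a module over a group~$G$. Then $H_i(G;W)=0$ for all $i\leq d$,
provided the same is true with $G$ replaced by a normal subgroup, or by a
central extension of~$G$. In the second case, observe that the lowest non-zero
group $H_i(G;W)$ would survive in the spectral sequence.

\begin{prop}
\label{prop:vanish}
Suppose that $g\geq 1$, that $\psi(\partial_0)=1$, and that $m$ divides the
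order of~$\psi$. Let $W$ be a standard module with indices $q$ and cost~$c$.
\begin{itemize}
\item[(a)] $H_d(\Gamma(S,\psi);W)=0$ for $d<(g-1)\lambda+a(|q|)-c$.
\item[(b)] If $\psi(\partial_i)=1$ for all~$i$, then
$H_d(\Gamma(S,\psi);W)=0$ for
\[ d<(g-1)\lambda+a(q_1)+\cdots+a(q_b)-c.\]
\end{itemize}
\end{prop}

\begin{proof}
For $b\leq 1$ the two statements coincide, since $\psi(\partial_0)=1$ then
forces $\psi$ to be trivial on the whole boundary. In Step~1 we deduce (b) for
$(g,b)$ from (b) for $(g,b-1)$. In Step~2 we deduce (a) for $(g,b)$ with
$b\neq 1$ from (a) for lexicographically smaller pairs of positive genus.
Together these steps prove (a) by induction, and then (b) follows from Step~1.

\smallskip
\emph{Step 1: Capping off a boundary circle.}
Let $\oS$ be $S$ with a disc glued to~$\partial_b$. Both $\psi$ and $L$ extend
to~$\oS$, and $\Gamma(S,\psi)$ maps onto $\Gamma(\oS,\psi)$. The characters
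$\tau_0,\ldots,\tau_{b-1}$ and $\varepsilon_{(q_1,\ldots,q_{b-1},0)}$ are
pulled back from~$\oS$. The exact sequence
\[ \tau_b^j=H_2(\oS,S;L^j)\longrightarrow H_1(S;L^j)\longrightarrow
H_1(\oS;L^j)\longrightarrow 0\]
shows that a simple module of type $j$ is either $\tau_b^j$ or the pull-back
of a module of type $j$ for~$\oS$. By passing to composition factors we may
assume the $N_\nu$ to be simple. Then
\[ W=\tau_b^x\otimes\oW,\qquad x=q_b+\sum_{\nu\in I}j_\nu,\]
where $I$ labels the factors of the first kind, and $\oW$ is a standard module
for $\oS$ with indices $q_1,\ldots,q_{b-1}$ and cost
$\overline c=c-\sum_{\nu\in I}a(-j_\nu)$. Subadditivity gives
$a(q_b)-c\leq a(x)-\overline c$. So it suffices to prove vanishing for
$d<B+a(x)$, where
\[ B=(g-1)\lambda+a(q_1)+\cdots+a(q_{b-1})-\overline c.\]

Let $U$ be the bundle of tangent rays of the interior of~$\oS$. The group
$\mathcal D$ of diffeomorphisms of $\oS$ relative to the boundary that
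preserve $\psi$ acts transitively on~$U$. The groups $\mathcal D$ and the
stabiliser of a ray are homotopy equivalent to $\Gamma(\oS,\psi)$ and
$\Gamma(S,\psi)$, respectively. So the Borel construction gives the Birman
fibration
\[ U\longrightarrow B\Gamma(S,\psi)\longrightarrow B\Gamma(\oS,\psi).\]
The pull-back of $L^x$ to $U$ is $\mathcal D$-equivariant, and the stabiliser
of a ray acts on the line over it by~$\tau_b^x$. The Serre spectral sequence
thus takes the form
\[ E^2_{i,k}=H_i\bigl(\Gamma(\oS,\psi);\oW\otimes H_k(U;L^x)\bigr)
\Longrightarrow H_{i+k}(\Gamma(S,\psi);W).\]

The row $k=0$ is zero unless $\psi^x=1$. In that case $m$ divides~$x$, so
$a(x)=0$, and $E^2_{i,0}=H_i(\Gamma(\oS,\psi);\oW)$ vanishes for $i<B$ by
assumption. For $k\geq 1$, the Gysin sequence shows that $H_k(U;L^x)$ is of
type~$x$. Hence $E^2_{i,k}=0$ for $i<B-a(-x)$. As $k-a(-x)\geq a(x)$, this
covers all $i$ with $i+k<B+a(x)$.

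\smallskip
\emph{Step 2: Cutting the surface.}
Let $b\neq 1$ and $0\leq d<B$, where now $B=(g-1)\lambda+a(|q|)-c$. Then
$d\leq g-2$ if $b=0$, and $d\leq g-1$ if $b\geq 2$. In particular there is
nothing to prove for $(g,b)=(1,0)$, and we always have $d\leq e-1$.

Let $\ell$ be the order of~$\psi$. We apply Lemma~\ref{lem:Y} to
$\varphi=\psi^{\ell/p}$, regarded as a class with coefficients in~$\Z_p$. The
group $G=\Gamma(S,\psi)$ acts on the resulting complex~$Y$, and by the lemma
the equivariant homology $H_d^G(Y;W)$ maps onto $H_d(G;W)$. In view of the
spectral sequence of the skeletal filtration of~$Y$, it is enough to show that
\begin{equation}
\label{eqn:stab}
H_{d-k}(G_\sigma;W_\sigma)=0
\end{equation}
for each $k$-simplex $\sigma$ of $Y$ with $k\leq d$. Here $G_\sigma$ is the
stabiliser, and $W_\sigma$ is $W$ twisted by the orientation character
of~$\sigma$.

The genus $g-t$ of $S'=S_\sigma$ is positive, by the bounds on $d$ and~$t$.
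If $t=0$, we have cut along arcs, and $S'$ has fewer boundary circles
than~$S$. The order of $\psi'$ divides $\ell$ but not $\ell/p$, so it is still
divisible by~$m$. Thus (a) holds for~$S'$. By Lemma~\ref{lem:restrict} we have
$H_i(G';W)=0$ for
\[ i<(g-t-1)\lambda+a(|q|+2t)-c=B-\lfloor a(|q|)+t\lambda\rfloor.\]
For curves, $|q|=0$ and $\lfloor t\lambda\rfloor\leq t-1=k$. For arcs,
$\lfloor a(|q|)+t\lambda\rfloor\leq t\leq k$. In both cases, then,
$H_i(G';W)=0$ for all $i\leq d-k$. Now $G'$ is a central extension of
$\iota(G')$, which is a normal subgroup of $G_\sigma$ fixing the vertices
of~$\sigma$. This implies~(\ref{eqn:stab}).
\end{proof}

\section{The homology of the action on roots}
\label{section:action}
We return to the orbifold~$\Sigma$. For $s$ a divisor of~$r$, reduction of
coefficients is an equivariant surjection $R_r\to R_s$. By Shapiro's lemma,
the homology of $\Gamma$ with coefficients in the permutation module on $R_r$
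is the sum, over the orbits, of the homology of the stabilisers.

\begin{thm}
\label{thm:groups}
For any divisor $s\neq r$ of $r$, the map
\[ H_d\bigl(\Gamma;\Z[\tfrac1r][R_r]\bigr)\longrightarrow
H_d\bigl(\Gamma;\Z[\tfrac1r][R_s]\bigr)\]
is surjective for all~$d$, and an isomorphism for $d<D(r,s)$.
\end{thm}

\begin{proof}
Averaging over the fibres of $R_r\to R_s$ splits the map of coefficients. So
we have to show that the homology of its kernel vanishes for $d<D(r,s)$. These
homology groups are finitely generated over $\Z[1/r]$, since $\Gamma$ is of
type $FP_\infty$. Hence we may replace $\Z[1/r]$ by an algebraically closed
field $\K$ whose characteristic does not divide~$r$.

Identify $H^1(|\Sigma|;\Z_r)$ with $H_1(|\Sigma|;\Z_r)$ by Poincar\'e duality,
and fix $\delta\in R_r$. For $\psi\colon H_1(|\Sigma|;\Z_r)\to\mu_r$, let
$\K_\psi$ be the line spanned by $\sum_x\psi(x)[\delta+x]$. The module
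$\K[R_r]$ is the direct sum of these lines, which are permuted by~$\Gamma$.
An element $f$ of the stabiliser $\Gamma_\psi$ acts on $\K_\psi$ by
$\psi(\delta-f\delta)$. The kernel of $\K[R_r]\to\K[R_s]$ is the sum of the
$\K_\psi$ with $\psi^s\neq 1$. The order of such a $\psi$ is divisible by a
prime power $m$ that does not divide~$s$. By Shapiro's lemma, it suffices to
prove that
\begin{equation}
\label{eqn:goal}
H_d(\Gamma_\psi;\K_\psi)=0\quad\text{for }d<D_m.
\end{equation}

Form $S$ by removing from $\Sigma$ a disc around a regular point, with
boundary~$\partial_0$, and discs around the cone points, with boundaries
$\partial_1,\ldots,\partial_n$. The angle measured from a vector field $\xi$
defines an integral cohomology class on the unit tangent bundle of~$S$. Since
$H^1(S;\Z)\to H^1(S;\Z_r)$ is onto, we can choose $\xi$ such that this class
reduces to the restriction of~$\delta$. Then, for $f\in\Gamma(S)$, the class
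$\delta-f\delta$ is the image of $k_\xi(f)$, for the two agree in
$H^1(S;\Z_r)$, into which $H^1(|\Sigma|;\Z_r)$ injects. So $\K_\psi$ pulls
back to the character $\varepsilon_q$ of $\Gamma(S,\psi)$, with $q$ the
indices of~$\xi$.

Let $z_j$ be the tangential lift of a small positive circle around the $j$th
cone point. On the one hand, $\delta(z_j)=1-q_j$. On the other hand, in a
uniformising chart we see that $\alpha_jz_j$ is homologous to~$h$, so
$\alpha_j\delta(z_j)=1$. Thus the indices satisfy~(\ref{eqn:q}).

Let $\Gamma^0\subset\Gamma_\psi$ be the normal subgroup fixing each cone
point. Consider the class $\mathcal W$ of $\Gamma^0$-modules
$\K_\psi\otimes N_1\otimes\cdots\otimes N_l$, where the $N_\nu$ are
finite-dimensional and their composition factors occur in
$H_1(|\Sigma|;\K)\oplus\K$. These pull back to standard modules with all types
equal to~$0$, and hence of cost~$0$. By Proposition~\ref{prop:vanish}(b), with
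the best choice of~$u$, their homology over $\Gamma(S,\psi)$ vanishes in
degrees below~$D_m$.

Gluing back first the discs around the cone points and then the remaining one,
we obtain surjections $\Gamma(S,\psi)\to\Gamma^1\to\Gamma^0$. The first has
central kernel, so the same vanishing holds over~$\Gamma^1$. The kernel $\Pi$
of the second is the fundamental group of the unit tangent bundle of $\Sigma$
with the cone points removed \cite[Section~4.2]{fama12}. By the Gysin
sequence, $\mathcal W$ is closed under tensoring with $H_k(\Pi;\K)$. Suppose
$d$ is the least degree in which $H_d(\Gamma^0;W)\neq 0$ for some
$W\in\mathcal W$. In the Hochschild--Serre spectral sequence for this~$W$, all
columns to the left of the $d$th vanish, so $H_d(\Gamma^1;W)\neq 0$. Therefore
$d\geq D_m$. Taking $W=\K_\psi$ and passing from $\Gamma^0$ to $\Gamma_\psi$
we obtain~(\ref{eqn:goal}).
\end{proof}

\section{Classes at the edge of the range}
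\label{section:sharp}
In this section $r$ is odd, $g\geq 2$ and $\K=\C$. We show in two cases that
the map
\begin{equation}
\label{eqn:pullback}
H^d(\Gamma;\C)\longrightarrow H^d(\Gamma;\C[R_r])
\end{equation}
fails to be surjective for $d=D(r,1)$. Both arguments use the canonical linear
system inside a covering of a symmetric product, a cycle we borrow from
Schoen~\cite{scho88}.

Let $C$ be a compact Riemann surface of genus~$g$, and set $w=2g-2$. Let
$Z(C)$ be the space of pairs $(E,\calL)$, where $E$ is an effective divisor of
degree $w$ and $\calL\in\mathrm{Pic}^0(C)$ satisfies
$\calL^r\cong\calO(E)\otimes TC$. This is an unbranched covering of the
symmetric product $C^{(w)}$ with deck group $J\cong H_1(C;\Z_r)$. Its
pull-back to $C^w$ has the sum map $H_1(C)^w\to J$ as its monodromy. The pairs
with $\calL$ trivial, and hence $E$ canonical, form a projective space
$P\subset Z(C)$ of dimension $g-1$.

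\begin{lem}
\label{lem:P}
The class $[P]\in H^w(Z(C);\C)$ is not $J$-invariant. It extends to a class on
the family of the $Z(C)$ over Teichm\"uller space, in equivariant cohomology
with respect to the mapping class group of~$C$.
\end{lem}

\begin{proof}
At a canonical divisor~$E$, the differential of the Abel--Jacobi map is the
coboundary $H^0(\calO_E(E))\to H^1(\calO_C)$. Its kernel is the tangent space
of~$P$, and its image is the annihilator of the $1$-form with divisor~$E$. So
the normal bundle of $P$ is the kernel of a surjection
$\calO_P^g\to\calO_P(1)$, and $P$ has self-intersection number $(-1)^{g-1}$.
But $P$ is disjoint from its other $J$-translates. This proves the first
claim. For the second, note that the spaces $P$ form a closed, invariant,
cooriented submanifold of the family.
\end{proof}

\begin{prop}
\label{prop:cone}
If $\Sigma$ has $2g-2$ cone points, all of multiplicity $(r+1)/2$, then
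$D(r,1)=2g-2$, and {\rm (\ref{eqn:pullback})} is not surjective in this
degree.
\end{prop}

\begin{proof}
We can take all $q_j=-1$, so $r$th roots exist. The expression defining $D_m$
equals $2g-2$ for $0<u<m/2$, and $g-1$ for $m/2<u<m$.

Let $Z^\circ\subset Z(C)$ be the part where $E$ has no multiple points. For
such~$E$, taken as the set of cone points, the roots of $\calO(E)\otimes TC$
and those of $ST\Sigma$ restrict to the same set of roots over $C\setminus E$,
namely those with $\delta(z_j)=2$ for all~$j$. So the Borel construction on
the family of the $Z^\circ$ is the covering of $B\Gamma$ with fibre~$R_r$. If
(\ref{eqn:pullback}) were onto for $d=w$, the restriction of $[P]$ to
$Z^\circ$ would be $J$-invariant. In view of Lemma~\ref{lem:P}, we need only
show that $J$ acts trivially on the kernel of $H^w(Z(C))\to H^w(Z^\circ)$.

Let $Z'$ be the pull-back of $Z(C)$ under the map $C^{w-1}\to C^{(w)}$ that
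sends $(y_i)$ to $2y_1+y_2+\cdots+y_{w-1}$. This is smooth and projective, and
it maps onto $Z(C)\setminus Z^\circ$. By a theorem of Deligne
\cite[Corollaire~8.2.8]{deli74}, the kernel in question is then the image of
the Gysin map from $H^{w-2}(Z')$. A non-trivial isotypic part of $H^*(Z')$ has
the form $H^*(C;L^2)\otimes H^*(C;L)^{\otimes(w-2)}$, where $L$ and, as $r$ is
odd, $L^2$ are non-trivial local systems of rank one. It is therefore
concentrated in degree $w-1$.
\end{proof}

For the second case we use a twisted form of Morita's extension~\cite{mori93}
of the Johnson homomorphism. Let $F$ be a compact, connected, oriented surface
with a non-trivial local system $L$ of lines with structure group~$\mu_3$. We
assume that the holonomy around each boundary circle, if there are any, is
non-trivial. Then the homology of $F$ with coefficients in $L^{\pm1}$ lies in
degree one and equals that of $(F,\partial F)$. Set $V=H_1(F;L)$.

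Let $G$ be a group of mapping classes together with lifts to~$L$. On the total
space of the associated $F$-bundle over~$BG$, relative to its boundary, there
is a unique cohomology class $\omega$ of degree one with coefficients in
$L^{-1}\otimes V$ that restricts to the identity in
$H^1(F;L^{-1})\otimes V=\mathrm{End}(V)$. Since $L^3$ is trivialised,
integration of $\omega^3$ over the fibre gives a class
\[ \eta_F\in H^1(G;\Lambda^3V).\]
The computation below, by a flip of a triangulation, is modelled on the
cocycle of Morita and Penner~\cite{mope08}. The choice of surface was
suggested by the results of Laga and Shnidman~\cite{lash24} on Picard curves.

\begin{lem}
\label{lem:five}
Let $F$ be a sphere with five holes, with holonomy $\zeta\neq 1$ around
$\partial_1,\ldots,\partial_4$ and $\zeta^{-1}$ around~$\partial_0$. Then
$\dim V=3$, and $\eta_F\neq 0$ for $G=\Gamma(F)$.
\end{lem}

\begin{proof}
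The dimension is given by the Euler characteristic. A cocycle representing the
identity class defines an affine action of $\pi_1(F)$ on $V$ with linear parts
in~$\mu_3$. There is no proper invariant affine subspace, for otherwise some
non-zero linear form on $V$ would annihilate that class.

Consider piecewise smooth equivariant maps $\Phi\colon\widetilde F\to V$ that
send each boundary line to the fixed point of its stabiliser. Their
differentials are the closed relative $1$-forms representing the identity
class, so $G$ acts on these maps. Let $\vol(\Phi,\Phi')\in\Lambda^3V$ be the
integral over $F\times[0,1]$ of the constant $\Lambda^3V$-valued $3$-form
on~$V$, pulled back by the linear homotopy from $\Phi$ to~$\Phi'$. By Stokes's
theorem, $\vol(\Phi,\Phi')+\vol(\Phi',\Phi'')=\vol(\Phi,\Phi'')$. The
differentials of the homotopies from $\Phi$ to $f\Phi$ represent $\omega$ over
the $1$-skeleton of~$BG$. So, up to a non-zero constant, $\eta_F$ is
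represented by the cocycle $f\mapsto\vol(\Phi,f\Phi)$.

Collapse each $\partial_i$ to a point~$y_i$, and cut along four arcs from
$y_0$ to $y_1,\ldots,y_4$. The vertices of a lift of the resulting octagon are
sent by every $\Phi$ to the same points $o_0,v_1,o_1,v_2,o_2,v_3,o_3,v_4$
of~$V$. Here the $i$th generator of $\pi_1(F)$ acts as a homothety with centre
$v_i$ that takes $o_{i-1}$ to~$o_i$, where $o_4=o_0$. So $v_i$ lies in the
affine span of $o_{i-1}$ and~$o_i$. The affine span of $o_0,\ldots,o_3$ is
therefore invariant, and these four points must be affinely independent.

Divide the octagon into the four triangles $o_{i-1}v_io_i$ and a
quadrilateral. Let $\Phi_1$ and $\Phi_2$ be the maps that are affine on each
triangle when the quadrilateral is cut along $o_0o_2$ and $o_1o_3$,
respectively. Then $\vol(\Phi_1,\Phi_2)\neq 0$, since up to sign this is the
volume of the tetrahedron $o_0o_1o_2o_3$.

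The diagonal $o_0o_2$ projects to a loop bounding a disc $\Delta$ that
contains $y_1$ and~$y_2$. Let $T_1$ be the Dehn twist along a curve in
$\Delta$ enclosing these two points. The map $T_1\Phi_1$ is obtained from
$\Phi_1$ by composing with a lift of $T_1^{-1}$ and with an affine map of~$V$.
On a triangle not lying over $\Delta$ it is affine and agrees with $\Phi_1$ at
the vertices, hence everywhere. A component of the preimage of $\Delta$ is
sent by both maps into the affine span of the images of its vertices. This
span is a complex plane, namely an image of the one through $o_0,o_1,o_2$
under $\pi_1(F)$. It follows that $\vol(\Phi_1,T_1\Phi_1)=0$. In the same way
$\vol(\Phi_2,T_2\Phi_2)=0$ for a Dehn twist $T_2$ around $y_2$ and~$y_3$.

The curve defining $T_i$ has non-trivial holonomy, so it splits $V$ into a
line and a plane. The twist acts by $\zeta^{\pm2}$ on the line and trivially
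on the plane, so $\det T_i\neq 1$. If our cocycle, formed with $\Phi_1$, were
a coboundary $f\mapsto(\det f-1)v$, its value on $T_1$ would force $v=0$.
However,
\[ \vol(\Phi_1,T_2\Phi_1)=(1-\det T_2)\vol(\Phi_1,\Phi_2)\neq 0.\qedhere\]
\end{proof}

\begin{prop}
\label{prop:three}
If $n=0$ and $3$ divides~$r$, then $D(r,1)=2(g-1)/3$, and
{\rm (\ref{eqn:pullback})} is not surjective in this degree.
\end{prop}

\begin{proof}
The value of $D(r,1)$ comes from Lemma~\ref{lem:D}. Call it~$k$; this is an
even integer, and $w=3k$. Since $\C[R_3]$ is a direct summand of $\C[R_r]$, we
may assume $r=3$. We have to find $\psi\neq 1$ with
$H^k(\Gamma_\psi;\C_\psi)\neq 0$.

Arrange $k$ surfaces $F_1,\ldots,F_k$ as in Lemma~\ref{lem:five} in a cycle,
with $\zeta$ and $\zeta^{-1}$ used alternately. Glue consecutive ones
alternately along $\partial_1,\ldots,\partial_4$ and along~$\partial_0$. This
gives a closed surface $C$ of genus $g$ with a local system~$L$, of
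holonomy~$\psi$, say. We have $V=V_1\oplus\cdots\oplus V_k$ with
$V_i=H_1(F_i;L)$. The lifts to $L$ of the elements of $\Gamma_\psi$ form a
central extension $G$ of $\Gamma_\psi$ by~$\mu_3$. The subgroup $\mu_3$ acts
trivially on $\Lambda^wV$, so
\[ \eta_C^k\in H^k(G;\Lambda^wV)=H^k(\Gamma_\psi;\Lambda^wV).\]

Let $G_i\subset\Gamma(F_i)$ be the common kernel of the characters
$\tau_1,\ldots,\tau_4$. It has finite index, so the restriction $\eta_i$ of
$\eta_{F_i}$ to it is non-zero. The product $G_1\times\cdots\times G_k$ maps
to~$G$. Over this product, $\omega$ is by uniqueness the sum of the relative
classes $\omega_i$ of the pieces, and $\omega_i\omega_j=0$ for $i\neq j$. So
$\eta_C$ pulls back to $\eta_1+\cdots+\eta_k$. The $\eta_i$ commute, being of
odd degree both in cohomology and in $\Lambda^*V$. Moreover $\eta_i^2=0$,
since $\Lambda^6V_i=0$. Thus $\eta_C^k$ pulls back to
$k!\,\eta_1\cdots\eta_k$, which is non-zero by the K\"unneth theorem.

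It remains to see that $\Lambda^wV$ is isomorphic to $\C_\psi$ or to its
inverse $\C_{\psi^{-1}}$. Consider the covering of $C^w$ induced by $Z(C)$.
The direct image of the constant sheaf splits under $J$ into local systems of
rank one, one of which is isomorphic to $L^{\boxtimes w}$. Over a point
$(y,\ldots,y)$ of the diagonal, the fibre of the covering is naturally
identified with $R_3$ by $\calL\mapsto\calL(-ky)$. So along the diagonal that
summand is constant with fibre $\C_{\psi^{\pm1}}$, whereas $L^{\boxtimes w}$
is canonically trivial there. As a $\Gamma_\psi$-equivariant local system the
summand is therefore $L^{\boxtimes w}\otimes\C_{\psi^{\pm1}}$. On taking
invariants under the symmetric group, we find that the corresponding part of
$H^w(Z(C))$ is the line
\[ \Lambda^wH^1(C;L)\otimes\C_{\psi^{\pm1}}\cong
\Lambda^wV\otimes\C_{\psi^{\pm1}}.\]
By Lemma~\ref{lem:P}, the class $[P]$ is $\Gamma$-invariant and has a non-zero
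component for some non-trivial character of~$J$. It does so for all of them,
since $\Gamma$ permutes them transitively. So the line above is a trivial
$\Gamma_\psi$-module, as required.
\end{proof}

\section{The moduli space of taut contact circles}
\label{section:moduli}
Let $M$ be a closed left-quotient of $\SL$ with base orbifold $\Sigma$ and
fibre index~$r$. For $s$ dividing~$r$, write $M_s$ for the left-quotient of
fibre index $s$ over the same base. Let $\T$ be the Teichm\"uller space of the
oriented orbifold~$\Sigma$. The only fact we need about taut contact circles
is the description of their moduli space in \cite[Section~7]{gego12}, which
amounts to
\[ \M(M)=(R_r\times\T)/\Gamma.\]
Thus there are branched coverings $\M(M)\to\M(M_s)$. Here $\M(M_1)=\M(\Sigma)$,
and $\M(M_2)$ is the moduli space of spin structures on~$\Sigma$. For $g=0$
these coverings are homeomorphisms.

The space $\T$ is contractible, and $\Gamma$ acts on it properly
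discontinuously. Hence $H_*(\M(M);\Q)=H_*(\Gamma;\Q[R_r])$. Combining
Theorem~\ref{thm:groups} with Lemma~\ref{lem:D} and Propositions
\ref{prop:cone} and~\ref{prop:three}, we arrive at our main result.

\begin{thm}
\label{thm:moduli}
Let $g\geq 1$, and let $s\neq r$ be a divisor of~$r$. Then
\[ H_d(\M(M);\Q)\longrightarrow H_d(\M(M_s);\Q)\]
is surjective for all~$d$, and an isomorphism for $d<D(r,s)$.

In particular, for $r>1$ odd, the covering $\M(M)\to\M(\Sigma)$ induces an
isomorphism for $d<(1-1/p)(g-1)$, where $p$ is the smallest prime factor
of~$r$. It also does so if $2d<g-1+n_m$ for all primes $m$ dividing~$r$.

For $r>2$ even, the covering $\M(M)\to\M(M_2)$ induces an isomorphism for
$d<(1-1/p)(g-1)$, where $p$ is the smallest prime factor of~$r/2$.

For $r>1$ odd and $g\geq 2$, the map induced by $\M(M)\to\M(\Sigma)$ is not
injective in degree $D(r,1)$ in either of the following cases:
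\begin{itemize}
\item $n=0$ and $3$ divides~$r$, where $D(r,1)=2(g-1)/3$;
\item $n=2g-2$ and all $\alpha_j=(r+1)/2$, where $D(r,1)=2g-2$.\qed
\end{itemize}
\end{thm}

\begin{rems}
(1) For $n=0$ and $r$ odd, Harer stability in the form
\cite[Theorems 1.1 and~1.2]{wahl13} and the theorem of Madsen and
Weiss~\cite{mawe07} now show that $H^*(\M(M);\Q)$ agrees with the polynomial
ring $\Q[\kappa_1,\kappa_2,\ldots]$, $\deg\kappa_i=2i$, in degrees below
$2(g-1)/3$. If $3$ divides~$r$, this fails in degree $2(g-1)/3$.

(2) For $g\geq 2$, the case $d=0$ says that $\M(M)$ is connected for $r$ odd,
and that for $r$ even its components correspond to the two types of spin
structures. This is the count of~\cite{gego12}.

For $g=1$, set $s=\gcd(r,\alpha_1-1,\ldots,\alpha_n-1)$. If $s\neq r$, then
$D(r,s)>0$ by Lemma~\ref{lem:D}. So $\M(M)$ has as many components as
$\M(M_s)$. All $q_j$ vanish mod~$s$, so $R_s$ is the set of roots on the
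underlying torus, that is, $\Z_s^2$ with the linear action of
$\mathrm{SL}_2\Z$. The components thus correspond to the divisors of~$s$, in
agreement with~\cite{napr10}. The April 2010 arXiv version of~\cite{gego12}
has the divisors of $r$ here, which needs this correction. For example, with
multiplicities $2,3$ and $r=7$ the moduli space is connected.

(3) Since $D_2=0$, our method says nothing about the last step
$\M(M_2)\to\M(\Sigma)$; for this see \cite{hare90,rand12,sier22}. Nor do we
know whether the range is optimal for $n=0$ and $p\neq 3$.
\end{rems}

\end{document}
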